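\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Proof}{\noindent{\bf Proof}. }
\newcommand{\QED}{{\bf Q.E.D.}\par\medskip}
\begin{document}
\title{{\bf BOUNDEDNESS OF PLURICANONICAL MAPS WITHOUT SUBADJUNCTION}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

A smooth complex projective variety $X$ is of general type when its canonical
divisor $K_X$ is big. In that case the map defined by $|mK_X|$ is birational
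onto its image for all large $m$, and one is led to the following question.

\medskip
\noindent{\bf Problem}
How large must $m$ be, if only the dimension of $X$ is known?
\medskip

\noindent
For curves $m\geq 3$ is enough, and for surfaces $m\geq 5$ is enough by a
theorem of Bombieri (\cite{bo}). In arbitrary dimension a bound exists by the
work of Tsuji (\cite{ts}), Hacon--McKernan (\cite{hm}) and Takayama
(\cite{ta}). We give a short proof of their results, which read as follows.

\begin{theorem}
For each $n\geq 1$ there is an integer $\nu_n$ with this property: if $X$ is a
smooth complex projective $n$-fold of general type and $m\geq\nu_n$, then the
map defined by $|mK_X|$ is birational onto its image.
\end{theorem}

\begin{theorem}
For each $n\geq 1$ the volumes
\[
\vol(X):=n!\cdot\limsup_{m\to\infty}m^{-n}h^0(X,mK_X)
\]
of the smooth complex projective $n$-folds of general type have a positive
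lower bound.
\end{theorem}

The earlier proofs (see \cite{deb} for an account) start from a log canonical
center $Z$ through a very general point. They have to compare $K_Z$ with
$K_X|_Z$, to lift sections from $Z$ to $X$, and to cut the center down to a
point. Nothing is known about the shape of the singularity along $Z$, so the
comparison needs a positivity theorem for direct images: Kawamata's
semipositivity and subadjunction in \cite{ts,ta}, and weak positivity in
\cite{hm}. The shortest argument known to us is the one sketched in
\cite[Section 1.3]{hmx}. It works on the canonical model, so it requires
\cite{bchm}, and it also uses subadjunction, tie breaking and inversion of
adjunction.

Our proof uses none of the tools just named. The point is that
{\bf the singularity along $Z$ can be chosen to have leading monomial
$z_1\cdots z_e$}, where $z_1,\ldots,z_e$ are coordinates normal to $Z$. This
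follows by counting sections (Lemma 3.2). For such a singularity the comparison
of $K_Z$ with $K_X|_Z$ is the ordinary adjunction formula, applied $e$ times on
the blow-up of $Z$, and sections lift along the same $e$ steps (Lemma 2.2). The
center is never cut down. We conclude instead by estimating the degrees of the
curves through one point of $Z$.

Apart from textbook facts on linear systems, three theorems are quoted:
resolution of singularities, the Kawamata--Viehweg--Nadel vanishing theorem, and
the invariance of plurigenera. The third enters only at the very end, where it
is applied to a bounded family just as in \cite{ts,hmx}. As in those papers,
this last step gives no explicit value of $\nu_n$.

Much of the method is borrowed. The induction on the dimension and the reduction
to a bounded family are Tsuji's. Lemma 3.1 is the differentiation argument of
Ein, K\"uchle and Lazarsfeld (\cite{ekl}, see also \cite{ks}). That argument
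also produces the centers in the recent work on nonvanishing surveyed in
\cite{cp}, where adjunction for the centers and effective birationality are
inputs. The width and its relation to the volume are studied by Ambro and Ito
(\cite{ai}), following Nakamaye. Counting leading exponents is Okounkov's method
(cf.\ \cite{lm}). When $Z$ is a point, the link between such exponents and
adjoint systems is found in \cite{kl}, and the effect of differentiation on them
in \cite{fl}. Lemma 3.3 is Siu's induction in the form given by P\u aun
(\cite{siu,pa}); for a divisor $Z$ it is a weak version of the extension theorem
in \cite{ta}. What is new, as far as we know, is Lemma 3.2 and its use through
Lemma 2.2 in place of subadjunction.

Section 2 treats adjunction for divisors with leading monomial $z_1\cdots z_e$.
Section 3 contains the proof of the two theorems. Two standard consequences of
the vanishing theorem are proved in the Appendix. The ground field is
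$\mathbf{C}$ throughout.

\section{Multiplier ideal sheaves and leading exponents of divisors}

Let $X$ be a smooth projective variety. Divisors are integral unless they are
called $\Q$-divisors. We write $D\preceq D'$ if $D'-D$ is $\Q$-linearly
equivalent to an effective $\Q$-divisor. For example $f^*K_X\preceq K_{X'}$ for
every birational morphism $f:X'\to X$ with $X'$ smooth.

The multiplier ideal of an effective $\Q$-divisor $D$ is
\[
\cJ(D):=f_*\cO_{X'}(K_{X'/X}-\lfloor f^*D\rfloor),
\]
where $f$ is a log resolution (\cite[Chapter 9]{laz}). It decreases as $D$
increases. We have $\cJ(D+G)=\cJ(D)\otimes\cO_X(-G)$ if $G$ is an effective
integral divisor, and $\cJ(D)=\cO_X(-\lfloor D\rfloor)$ if $\Supp D$ has simple
normal crossings. The vanishing theorem (\cite[Theorem 9.4.8]{laz}) says that
\[
H^1(X,\cO_X(P)\otimes\cJ(D))=0
\]
whenever $P$ is a divisor such that $P-K_X-D$ is nef and big. The following
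consequence is well known; its proof is recalled in Section 4.1.

\begin{lemma}
Let $S\subset X$ be a smooth prime divisor, $\Delta$ an effective $\Q$-divisor
whose support does not contain $S$, and $P$ a divisor such that
$P-(K_X+S+\Delta)$ is ample. Let $0<\theta<1$ be rational. Then every section of
$\cO_S(P)\otimes\cJ(\Delta|_S)$ extends to a section of
$\cO_X(P)\otimes\cJ(\theta S+\Delta)$.
\end{lemma}

To iterate this lemma we introduce some terminology.

\begin{definition}
Let $Z\subset X$ be an irreducible subvariety of codimension $e\geq 1$, and let
$\mathfrak m$ be the maximal ideal of $\cO_{X,Z}$. A {\bf frame} of $Z$ is a
basis $z_1,\ldots,z_e$ of $\mathfrak m/\mathfrak m^2$ over $\mathbf{C}(Z)$. It
is {\bf regular} if $Z$ is smooth and, for each $i$, the span of
$z_1,\ldots,z_i$ is the generic fiber of a subbundle of the conormal bundle.

Let $s$ be a nonzero section of a line bundle, of multiplicity $p$ along $Z$.
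Its initial form in $\mathfrak m^p/\mathfrak m^{p+1}$ is a homogeneous
polynomial in $z_1,\ldots,z_e$, defined up to a factor in $\mathbf{C}(Z)^*$. The
{\bf leading exponent} $v(s)\in\mathbf{Z}_{\geq0}^e$ is the lexicographically
least exponent occurring in this polynomial.
\end{definition}

Since $v(ss')=v(s)+v(s')$, we can define $v(D)$ by linearity for every effective
$\Q$-divisor $D$. It is zero if $Z\not\subset\Supp D$. The next lemma replaces
subadjunction.

\begin{lemma}
Suppose that $\dim Z>0$ and that the frame is regular. Every effective
$\Q$-divisor $D$ with $v(D)=(1,\ldots,1)$ determines an effective $\Q$-divisor
$D_Z$ on $Z$, by a construction which is local along $Z$, with the following
properties.
\begin{enumerate}
\item $(K_X+D)|_Z\sim_{\Q}K_Z+D_Z$.
\item $(D+G)_Z=D_Z+G|_Z$ if $G$ is effective and $Z\not\subset\Supp G$.
\item Let $P$ be a divisor such that $P-K_X-D$ is ample. Then for rational
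$\theta<1$ close to $1$, every section of $\cO_Z(P)\otimes\cJ(\theta D_Z)$
extends to a section of $\cO_X(P)$.
\end{enumerate}
\end{lemma}
\Proof
Let $\pi:Y_0\to X$ be the blow-up of $Z$ and put $Y_1=\pi^{-1}(Z)$. For
$2\leq i\leq e$ let $Y_i\subset Y_1$ be the projective subbundle defined by
$z_1=\cdots=z_{i-1}=0$. Thus for $i\geq1$, $Y_i$ is a
$\mathbf{P}^{e-i}$-bundle over $Z$ and a smooth divisor in $Y_{i-1}$. We
identify $Y_e$ with $Z$. Define
\[
D_0=\pi^*D-(e-1)Y_1,\qquad D_{i+1}=(D_i-Y_{i+1})|_{Y_{i+1}},\qquad D_Z=D_e.
\]
If $v(s)=\alpha$, the successive orders of vanishing of $\pi^*s$ along
$Y_1,\ldots,Y_e$ are $\alpha_1+\cdots+\alpha_e,\ \alpha_1,\ldots,\alpha_{e-1}$.
Hence $Y_{i+1}$ has coefficient exactly $1$ in $D_i$, and all the $D_i$ are well
defined and effective. Property 2 is clear. From $K_{Y_0}+D_0=\pi^*(K_X+D)$ and
the adjunction formula we get
\[
K_{Y_i}+D_i\sim_{\Q}\pi^*(K_X+D)|_{Y_i},
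\]
which for $i=e$ is property 1.

For $0\leq i<e$ the $\Q$-divisor $D_i-Y_{i+1}$ is ample over $X$. Indeed for
$i=0$ it is $\pi^*D-eY_1$, and for $i\geq1$ the last formula shows that it has
degree $e-i$ on the fibers $\mathbf{P}^{e-i}$. Put
$\Delta_i=\theta(D_i-Y_{i+1})$. Then on $Y_i$
\[
\pi^*P-(K_{Y_i}+Y_{i+1}+\Delta_i)\sim_{\Q}
\pi^*(P-K_X-D)+(1-\theta)(D_i-Y_{i+1}),
\]
and this is ample for $\theta$ close to $1$. By Lemma 2.1, sections of
$\cO_{Y_{i+1}}(\pi^*P)\otimes\cJ(\theta D_{i+1})$ extend to sections of
$\cO_{Y_i}(\pi^*P)\otimes\cJ(\theta D_i)$. Using this for $i=e-1,\ldots,0$ gives
property 3. \QED

\section{Proof of Theorems 1.1 and 1.2}

We prove Theorem 1.1 by induction on $n$. Let $\nu$ be the largest of
$1,\nu_1,\ldots,\nu_{n-1}$, so that nothing is assumed when $n=1$. Put
\[
c:=n!\,(3n)^n.
\]

Let $X$ be a smooth projective $n$-fold of general type. When
$|kK_X|\neq\emptyset$, let $w_k$ be the largest multiplicity that a member of
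$|kK_X|$ can have at a general point. The {\bf width} of $K_X$ is
\[
w:=\sup_k w_k/k.
\]
It is a birational invariant. It is finite, because the multiplicities of a
divisor are bounded by its degree in a projective embedding. Taking jets at a
general point gives $h^0(X,kK_X)\leq\binom{w_k+n}{n}$, whence
\begin{equation}\label{volw}
0<\vol(X)\leq w^n.
\end{equation}
Sections 3.1 to 3.4 prove the following estimate.

\begin{proposition}
The system $|mK_X|$ is birational for all $m\geq 7n^2c\nu(1+1/w)$.
\end{proposition}

\subsection{Construction of a family of subvarieties}

Since $w_{jk}\geq jw_k$, we can choose $k$ such that $|kK_X|$ is birational,
$w_k\geq 3kw/4$ and $kw\geq4n$. Then $q:=\lfloor (w_k-1)/n\rfloor$ satisfies
\begin{equation}\label{kq}
nq<w_k,\qquad kw\leq 2nq.
\end{equation}
After blowing up $X$ we may write $|kK_X|=|M|+\Phi$, where $\Phi$ is the fixed
part and $M$ is free and big. For a subvariety $Z$, let
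$\mathfrak d_Z\subset|M|$ be the linear system of the members which have
multiplicity at least $q$ along $Z$.

\begin{lemma}
There are a dense open set $U\subset X$ and an irreducible closed subvariety
$\cZ\subset X\times U$, of codimension $e\geq1$ and dominating both factors,
such that every component $Z\subset X$ of the fiber of $\cZ$ over a general
point of $U$ has the following properties.
\begin{enumerate}
\item $Z$ is an irreducible component of the base locus of $\mathfrak d_Z$.
\item $q^e\,(M^d\cdot Z)\leq M^n$, where $d=\dim Z=n-e$.
\end{enumerate}
\end{lemma}
\Proof
Take $U$ affine, with \'etale coordinates $y_1,\ldots,y_n$. We regard the
elements of $H^0(X,M)\otimes\cO(U)$ as sections on $X\times U$. Let $W_p$
consist of those which vanish to order at least $p$ along the diagonal, and let
$B_p$ be their common zero set. The operators $\partial/\partial y_i$ map
$W_{p+1}$ into $W_p$. Since $nq<w_k$, the map from $H^0(X,M)\otimes\cO_U$ to the
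bundle of $nq$-jets of $M$ has a nonzero kernel, so $W_{nq+1}\neq0$. Hence
\[
\mbox{diagonal}\subset B_1\subset B_{q+1}\subset\cdots\subset B_{nq+1}
\neq X\times U.
\]
Choose an increasing chain of irreducible components of these $n+1$ sets, the
first of which contains the diagonal. Their codimensions lie between $1$ and
$n$, so two consecutive ones coincide. We obtain a common component $\cZ$ of
$B_p$ and $B_{p+q}$ for some $p$. It contains the diagonal, so it dominates both
factors.

If $s\in W_{p+q}$, all the $y$-derivatives of $s$ of order at most $q$ lie in
$W_p$, and so vanish on $\cZ$. As $\cZ$ dominates $X$, the slice
$\{x\}\times U$ is transversal to $\cZ$ at a general point $(x,y)\in\cZ$.
Therefore $s$ has multiplicity at least $q$ along $\cZ$. Now fix a general
$y\in U$ and a component $Z$ of the fiber $\cZ_y$. The sections $s(\cdot,y)$
with $s\in W_{p+q}$ have multiplicity at least $q$ along $Z$, and $Z$ is a
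component of their common zero set $(B_{p+q})_y$. This proves 1.

By 1, there are $e$ members of $\mathfrak d_Z$ whose intersection has $Z$ as a
component. Add $d$ general members of $|M|$. The intersection of these $n$
divisors has $M^d\cdot Z$ isolated points on $Z$, each with local intersection
number at least $q^e$. A small general perturbation of the $n$ divisors inside
$|M|$ splits these points into at least $q^e(M^d\cdot Z)$ points. But $n$
general members of $|M|$ meet in exactly $M^n$ points. This proves 2. \QED

\subsection{Construction of a divisor with leading exponent $(1,\ldots,1)$}

By Kodaira's lemma we fix an effective $\Q$-divisor $G_0$ such that $K_X-G_0$ is
ample. Let $\Sigma$ be the union of $\Supp(G_0+\Phi)$ and the set of points at
which a member of some $|lK_X|$ has multiplicity greater than $w_l$. It is a
countable union of proper subvarieties of $X$.

\begin{lemma}
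There are a subvariety $Z\not\subset\Sigma$ with the two properties of
Lemma 3.1, a frame of $Z$, and an effective $\Q$-divisor $D'\sim_{\Q}(c/q)M$
such that $v(D')=(1,\ldots,1)$. Moreover $Z$ is a point, or its smooth models
are of general type.
\end{lemma}
\Proof
Take a resolution of $\cZ$. After shrinking $U$, it is smooth over $U$, and each
component of each fiber maps birationally onto a subvariety of $X$ as in
Lemma 3.1. At a general point of the resolution, the projection $g$ to $X$ is a
submersion and is an immersion on the fiber. Restrict the family to a small
$e$-dimensional polydisc $T\subset U$ through the image of this point, in a
general direction, and take the connected component containing the point. We get
a smooth family $\cX\to T$ of connected projective $d$-folds $F_t$ such that
$g:\cX\to X$ is locally biholomorphic at the chosen point. Let $z_1,\ldots,z_e$
be the coordinates of $T$. After shrinking $T$, we complete them to a chart
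$(u,z)\in\Omega\times T$ of $\cX$ on which $g$ is an open embedding, where
$\Omega$ is a polydisc.

Let $t\in T$ be very general and put $Z=g(F_t)$. Then $Z\not\subset\Sigma$; in
particular $g^*K_X|_{F_t}$ is big if $d>0$. Since $K_{F_t}=K_{\cX}|_{F_t}$ and
the ramification divisor of $g$ does not contain $F_t$, the last assertion
follows.

The differentials $dz_i$ trivialize the conormal bundle of $F_t$, and so they
give a frame of $Z$. Order the exponents first by total degree and then
lexicographically. If $0\neq s\in H^0(X,lM)$ and
\[
g^*s=\sum_\beta a_\beta(u)\,(z-t)^\beta
\]
in the chart, then $v(s)$ is the least $\beta$ with $a_\beta\neq0$. Let
$\Gamma_l$ be the set of all these $v(s)$. It has three properties.

\medskip
\noindent(a) {\em $\Gamma_l\subset[0,2nql]^e$.}

At a point of $Z\setminus\Sigma$ the order of $s$ is at most $lkw$, and
$lkw\leq2nql$ by (\ref{kq}).

\medskip
\noindent(b) {\em $\#\Gamma_l\geq (ql)^e/(2\cdot n!)$ for all large $l$.}

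The functions $z_i-t_i$ are global equations of $F_t$, so the leading
coefficient $a_{v(s)}$ is a global section of $lg^*M$ on $F_t$. Filtering
$H^0(X,lM)$ by $v$, we find
\[
h^0(X,lM)\leq\#\Gamma_l\cdot h^0(F_t,lg^*M).
\]
As $M$ is free, the two dimensions are $M^nl^n/n!+o(l^n)$ and
$(M^d\cdot Z)l^d/d!+o(l^d)$. So (b) follows from Lemma 3.1(2).

\medskip
\noindent(c) {\em If $\alpha\in\Gamma_l$ and $\alpha_i>0$, then lowering
$\alpha_i$ by $1$ gives an element $\alpha'$ of $\Gamma_l$.}

For $\tau\in T$, consider the sections whose expansion in powers of $z-\tau$ has
no exponent less than $\alpha$. They form a subspace of $H^0(X,lM)$ defined by
linear equations holomorphic in $\tau$. Outside a proper analytic subset of $T$
these subspaces form a vector bundle. As $t$ is very general, we may assume that
it avoids these subsets for all $l$ and $\alpha$. So a section $s$ with
$v(s)=\alpha$ is the member $s_t$ of a holomorphic family
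$s_\tau\in H^0(X,lM)$ with
\[
g^*s_\tau=\sum_{\beta\geq\alpha}a_\beta(u,\tau)\,(z-\tau)^\beta .
\]
The derivative $\partial s_\tau/\partial\tau_i$ at $\tau=t$ lies in $H^0(X,lM)$,
and its leading term is $-\alpha_i\,a_\alpha(u,t)(z-t)^{\alpha'}$. This
proves (c).

\medskip
Now let $l$ be a large multiple of $c$ and put $b=ql/c$. Suppose that
$(b,\ldots,b)\notin\Gamma_l$. By (c), every element of $\Gamma_l$ has a
coordinate less than $b$. By (a),
\[
\#\Gamma_l\leq e\,b\,(3nql)^{e-1}\leq\frac{n(3n)^{n-1}}{c}\,(ql)^e
=\frac{(ql)^e}{3\cdot n!},
\]
which contradicts (b). So some $s\in H^0(X,lM)$ has $v(s)=(b,\ldots,b)$, and we
take $D'=\frac1b\operatorname{div}(s)$. \QED

\subsection{Extension of pluricanonical divisors}

In this subsection we assume that $\dim Z>0$. Put
\[
a=\lfloor ck/q\rfloor+1,\qquad N=aK_X,\qquad
D=D'+\frac cq\,\Phi+\Bigl(a-\frac{ck}q\Bigr)G_0 .
\]
Then $N-D\sim_{\Q}(a-ck/q)(K_X-G_0)$, and we have
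\begin{equation}\label{data}
N-D\ \mbox{ample},\qquad v(D)=(1,\ldots,1),\qquad N\preceq aK_X,\qquad
M\preceq kK_X .
\end{equation}

We are free to blow up $X$ along a smooth center properly contained in $Z$. In
doing so we replace $Z$ by its strict transform, $M$ and $N$ by their pullbacks,
and $D$ by its pullback plus a small positive multiple of the exceptional
divisor. This preserves (\ref{data}) and Lemma 3.1(1).

By such blow-ups we first make $Z$ smooth. Each further blow-up replaces the
conormal bundle of $Z$ by its pullback tensored with a line bundle. The frame
defines a rational section of the associated flag bundle, and by resolving its
indeterminacy we make the frame regular. Finally, by blow-ups over $\Supp D_Z$,
we make the inverse image of $\Supp D_Z$ a simple normal crossing divisor. The
new $D_Z$ is supported there, because its construction is local. So we may
assume that Lemma 2.2 applies and that $\Supp D_Z$ has simple normal crossings.
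Put $P=K_X+N$.

\begin{lemma}
There are a divisor $A$ on $X$, an integer $r\geq1$ and effective divisors $R_j$
$(j\geq1)$ on $Z$ such that, for every $H\in|\nu K_Z|$ and every $j\geq1$, the
divisor $jrH+R_j$ is the restriction of a member of $|jr\nu P+A|$.
\end{lemma}
\Proof
Put $E=\lfloor D_Z\rfloor$ and $Q=P|_Z-E$. By Lemma 2.2(1),
\[
Q-K_Z\sim_{\Q}(N-D)|_Z+(D_Z-E)
\]
is big. Hence there are $r\geq1$ and an effective divisor $R$ with
$pQ\sim pK_Z+R$, where $p=r\nu$. Choose $A$ so ample that
$H^0(X,A)\to H^0(Z,A|_Z)$ is surjective and $iQ+A|_Z$ is free for $0\leq i<p$.

Fix $H$ and put $\Theta=rH+R\in|pQ|$. We prove the following statement by
induction on $m=jp+i$, where $j\geq0$ and $0\leq i<p$.
\begin{quote}
$(*_m)$ For every effective divisor $\Lambda\sim iQ+A|_Z$, the divisor
$mE+j\Theta+\Lambda$ is the restriction of a member of $|mP+A|$.
\end{quote}
The choice of $A$ gives $(*_0)$. Assume $(*_m)$. Take $\Lambda$ general, and let
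$G\in|mP+A|$ restrict to $mE+j\Theta+\Lambda$. Then $v(D+G)=(1,\ldots,1)$, and
\[
(m+1)P+A-K_X-(D+G)\sim_{\Q}N-D
\]
is ample. By Bertini's theorem $\Lambda$ is smooth, has no component in common
with $D_Z$, and $\Supp(D_Z+\Lambda)$ has simple normal crossings. So for
$0<\theta<1$, Lemma 2.2(2) gives
\[
\cJ(\theta(D+G)_Z)\supset\cJ(D_Z+\theta\Lambda+mE+j\Theta)
=\cO_Z(-(m+1)E-j\Theta).
\]
Every divisor occurring in $(*_{m+1})$ is at least $(m+1)E+j\Theta$. It
therefore extends by Lemma 2.2(3), and the induction is complete.

The lemma follows from $(*_{jp})$, with $R_j=jpE+jR+\Lambda_0$ for any fixed
effective divisor $\Lambda_0\sim A|_Z$. \QED

\subsection{Estimate of the Seshadri constant}

We use the following standard criterion (cf.\ \cite{dem,ekl}), which is proved
in Section 4.2.

\begin{lemma}
Let $X$ be a smooth projective $n$-fold of general type, and let $L$ be a nef
$\Q$-divisor with $L\preceq\lambda K_X$, where $\lambda>0$ is rational. Suppose
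that there is a point $x$ such that $L\cdot C\geq\mult_xC$ for every irreducible
curve $C$ through $x$. Then $|mK_X|$ is birational for all $m>2n\lambda+1$.
\end{lemma}

\noindent{\bf Proof of Proposition 3.1}.
We shall verify the hypothesis of Lemma 3.4 on a birational model of $X$, with
\[
\lambda=k/q+\nu(a+1)+1,\qquad a=\lfloor ck/q\rfloor+1 .
\]
This is enough. Indeed $k/q\leq2n/w$ by (\ref{kq}), so
$\lambda\leq3nc\nu(1+1/w)$ and $2n\lambda+1<7n^2c\nu(1+1/w)$.

Let $x$ be a general point of $Z$. Near $x$ the base locus of $\mathfrak d_Z$
equals $Z$. If an irreducible curve $C$ through $x$ is not contained in $Z$,
then some member of $\mathfrak d_Z$ does not contain it, and hence
\begin{equation}\label{out}
M\cdot C\geq q\,\mult_xC .
\end{equation}
If $Z$ is a point, we can therefore take $L=M/q$.

Suppose that $\dim Z>0$. As $K_X$ is big, we can fix $j$ in Lemma 3.3 so large
that $A\preceq jrK_X$. By Lemma 3.2 and the induction hypothesis, $|\nu K_Z|$ is
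birational. So we may assume that it defines an embedding near $x$ and that
$x\notin\Supp R_j$. By Lemma 3.3, $x$ is then not a base point of $|jr\nu P+A|$.
Resolve the base locus of this system by a birational morphism $f:X'\to X$ which
is an isomorphism near $x$, and let $M'$ be the free part. By (\ref{data}) the
nef $\Q$-divisor
\[
L=\frac1q\,f^*M+\frac1{jr}\,M'
\]
satisfies $L\preceq\lambda K_{X'}$.

Let $C\subset X'$ be an irreducible curve through $x$. If $f(C)\not\subset Z$,
then $L\cdot C\geq\mult_xC$ by (\ref{out}). If $f(C)\subset Z$, choose
$H\in|\nu K_Z|$ which passes through $x$ and does not contain $f(C)$. By
Lemma 3.3 some member of $|M'|$ cuts out $jrH$ on $Z$ near $x$. Thus
$M'\cdot C\geq jr\,\mult_xC$, and again $L\cdot C\geq\mult_xC$. \QED

\subsection{Estimate of the degree and completion of the proof}

It remains to bound $w$ from below in terms of $n$. Here we follow Tsuji's
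argument, which uses the invariance of plurigenera.

\begin{theorem}{\rm(\cite{siu}, see also \cite{pa})}
In a smooth projective family $\{X_t\}$ over a connected smooth base,
$h^0(X_t,mK_{X_t})$ is independent of $t$ for every $m\geq1$.
\end{theorem}

If $|mK_X|$ is birational with image $X_m$, then $\deg X_m$ is the volume of the
free part of $|mK_X|$ on a resolution of the base locus. Hence
\begin{equation}\label{deg}
1\leq\deg X_m\leq m^n\vol(X).
\end{equation}

Suppose that $w<1$. Put $\gamma=7n^2c\nu$ and $m=\lceil2\gamma/w\rceil$. By
Proposition 3.1 the system $|mK_X|$ is birational, and by (\ref{volw}) and
(\ref{deg})
\[
\deg X_m\leq(mw)^n\leq(2\gamma+1)^n .
\]
By general projection, $X$ is birational to a hypersurface in $\mathbf{P}^{n+1}$
of degree at most $(2\gamma+1)^n$.

The integral hypersurfaces of these degrees form a family over a base of finite
type. Over each irreducible component of the base, resolve the total space. Over
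a smooth dense open subset of the component this gives a smooth projective
family of birational models of the fibers. Repeat the construction over the
complement. By Noetherian induction we obtain finitely many smooth projective
families, depending only on $n$, such that $X$ is birational to a fiber of one
of them. By Theorem 3.1, $\vol(X)$ lies in a finite set depending only on $n$.
Since $0<\vol(X)\leq w^n$, the width $w$ has a positive lower bound depending
only on $n$.

Theorem 1.1 in dimension $n$ now follows from Proposition 3.1. Finally
(\ref{deg}) gives $\vol(X)\geq\nu_n^{-n}$, which is Theorem 1.2. \QED

\section{Appendix}

\subsection{Extension from a smooth divisor}

\noindent{\bf Proof of Lemma 2.1}.
Let $f:X'\to X$ be a log resolution of $S+\Delta$, let $S'$ be the strict
transform of $S$, and put $F=K_{X'/X}-\lfloor f^*(S+\Delta)\rfloor$. Then
\[
f^*P+F=K_{X'}+\{f^*\Delta\}+f^*(P-K_X-S-\Delta),
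\]
where the fractional part $\{f^*\Delta\}$ has trivial multiplier ideal. Hence
$H^1(X',f^*P+F)=0$, and every section of $f^*P+F+S'$ on $S'$ extends to $X'$. By
adjunction
\[
(F+S')|_{S'}=K_{S'/S}-\lfloor f^*\Delta|_{S'}\rfloor ,
\]
so the sections on $S'$ are those of $\cO_S(P)\otimes\cJ(\Delta|_S)$. Since
\[
F+S'\leq K_{X'/X}-\lfloor f^*(\theta S+\Delta)\rfloor ,
\]
their extensions are sections of $\cO_X(P)\otimes\cJ(\theta S+\Delta)$. \QED

\subsection{Separation of very general points}

\noindent{\bf Proof of Lemma 3.4}.
Let $\sigma_y$ be the blow-up of a point $y\in X$ and let $E_y$ be the divisor
over $y$. The hypothesis says that $\sigma_x^*L-E_x$ is nef. A divisor which is
nef on one fiber of a projective family is nef on the very general fiber
(\cite[Proposition 1.4.14]{laz}). Applying this to the blow-up of $X\times X$
along the diagonal, we see that $\sigma_y^*L-E_y$ is nef for very general $y$.

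Since $m-1>2n\lambda$, we can write $(m-1)K_X\sim_{\Q}2nL+A+G$ with
$\Q$-divisors $A$ ample and $G$ effective. Let $y,y'\notin\Supp G$ be any two
distinct points for which the above nefness holds. Let $\sigma:\tilde X\to X$ be
the blow-up of both, and put $E=E_y+E_{y'}$. Then
\[
(m\sigma^*K_X-E)-K_{\tilde X}-\sigma^*G\sim_{\Q}
n(\sigma^*L-E_y)+n(\sigma^*L-E_{y'})+\sigma^*A
\]
is nef and big, so
$H^1(\tilde X,\cO_{\tilde X}(m\sigma^*K_X-E)\otimes\cJ(\sigma^*G))=0$. The ideal
$\cJ(\sigma^*G)$ is trivial near $E$. Hence the sections of $mK_X$ take
arbitrary values at $y$ and $y'$. The map defined by $|mK_X|$ is thus injective
outside a countable union of proper subvarieties, and so it is birational onto
its image. \QED

\end{document}
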